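\documentclass[aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bp}{\bm p}
\newcommand{\bk}{\bm k}
\newcommand{\bl}{\bm\ell}
\newcommand{\bQ}{\bm Q}
\newcommand{\bE}{\bm E}
\newcommand{\bv}{\bm v}
\newcommand{\bkap}{\bm\kappa}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\tom}{\tilde\omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Non-factorizable corrections to Higgs boson production in weak boson fusion at next-to-next-to-eikonal accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\cO(\alpha_s^2)$ non-factorizable correction to Higgs boson production in weak boson fusion through relative order $p_\perp^2/s$ in the expansion around the forward limit. This is one order beyond the known next-to-eikonal term. We show that real radiation does not contribute to parity-even observables at this order. The result is the eikonal function with rescaled weak boson masses plus a finite term, which we reduce to one-dimensional integrals. Unlike the first two orders of the expansion, the new term depends on the helicities of the colliding partons, and it is enhanced by $\ln s$ when they are opposite.
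\end{abstract}

\maketitle

\section{Introduction}

Higgs boson production in weak boson fusion (WBF) provides a direct measurement of the $HVV$ couplings. If the two quark lines do not exchange gluons, the QCD corrections are known differentially at next-to-next-to-leading order (NNLO) and inclusively one order higher~\cite{fact}. Gluon exchange between the lines gives the non-factorizable corrections, which start at NNLO.

These corrections are known only as an expansion in $\lambda\sim p_\perp^2/s$, where $p_\perp$ is the transverse momentum of a tagging jet. The leading, eikonal term was derived in Ref.~\cite{LMP} and studied further in Refs.~\cite{DKT,Gates}. Running-coupling effects were included in Ref.~\cite{BLM}. In Ref.~\cite{ABM} the eikonal two-loop amplitude was combined with the exact real-emission contributions, and the latter were found to be very small under WBF cuts. The accuracy of that prediction is therefore limited by the power corrections to the virtual amplitude. The first of them is of order $\sqrt\lambda$. It was computed in Ref.~\cite{LMQ}, and it changes the eikonal result by a few tens of percent. Work towards the exact two-loop amplitude has begun~\cite{AGM,GM}, but to our knowledge that amplitude is not available.

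In this paper we obtain the complete $\cO(\lambda)$ term. At order $\sqrt\lambda$ one of the two quark lines is always eikonal. At order $\lambda$ both lines recoil, their spins matter, and soft, collinear and hard loop momenta all contribute to the amplitude. The calculation can still be done by hand because the cross section needs only the part of each amplitude that has the phase of the eikonal term. This part is fixed by a few rules for the longitudinal integrals and by the optical theorem.

We use the method of regions~\cite{BS}, as in Ref.~\cite{LMQ}, and light-front perturbation theory~\cite{KS}. Our expansion of a single quark line is the abelian case of the next-to-eikonal propagator of Refs.~\cite{Chirilli,ABCT}. Power corrections to elastic abelian scattering were studied in the double-logarithmic approximation in Ref.~\cite{Penin}; we do not use those results.

Section~\ref{sec:con} contains the derivation, which ends with our main result, Eqs.~\eqref{eq:main} and~\eqref{eq:Xi}. We check it in Section~\ref{sec:checks}, evaluate it in Section~\ref{sec:res} and summarize in Section~\ref{sec:concl}. The transverse integrals are treated in the appendix.

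\section{Construction of the cross section through order $\lambda$}
\label{sec:con}

We consider the process $q(p_1)+q'(p_2)\to q(p_3)+q'(p_4)+H(p_H)$, where each line is a massless quark or antiquark and flavour changes are not shown. As in Ref.~\cite{ABM}, we omit identical-flavour interference. The weak boson has a real mass $m$, with $m_H<2m$. Observables are assumed to be invariant under reflections of the transverse plane, as the standard WBF cuts are. We set
\begin{equation}
\eta=1\quad\text{for equal helicities of the incoming partons},\qquad \eta=0\quad\text{for opposite ones}.
\end{equation}

We write $p^\pm=(p^0\pm p^z)/\sqrt2$ and use boldface for transverse vectors. In the partonic centre-of-mass frame we define $P=p_1^+$ and $\tilde P=p_2^-$, so that $s=2P\tilde P$, and
\begin{equation}
\delta_3=\frac{p_H^+}{P}=\frac{m_Te^{y_H}}{\sqrt s},\qquad
\delta_4=\frac{p_H^-}{\tilde P}=\frac{m_Te^{-y_H}}{\sqrt s},\qquad m_T^2=m_H^2+\bp_H^2 .
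\end{equation}
The power counting is $m^2\sim m_T^2\sim\bp_{3,4}^2\sim\lambda s$ and $\delta_{3,4}\sim\sqrt\lambda$. Estimates of neglected terms hold up to logarithms of $\lambda$.

At NNLO the non-factorizable diagrams are abelian and have a common colour factor~\cite{LMP,ABM}. We may therefore use a gluon mass $\mu$ as the infrared regulator. We write the colour-stripped amplitude with $n$ exchanged gluons as $\mathcal M_n=(-i\alpha)^nC_n\mathcal M_0/n!$, where $\alpha=-\alpha_s$ for a quark--antiquark collision and $\alpha=\alpha_s$ otherwise. The double-virtual correction for given helicities is
\begin{equation}
\dd\sigma_{\rm nf}=\frac{N_c^2-1}{4N_c^2}\,\alpha_s^2\,C_{\rm nf}\,\dd\sigma_{\rm LO},\qquad
C_{\rm nf}=|C_1|^2-\Re C_2 ,
\label{eq:sigma}
\end{equation}
where $\dd\sigma_{\rm LO}$ is not expanded. We will see that $\Im C_1=\cO(\lambda)$, so only the real parts of $C_1$ and $C_2$ are needed.

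To separate the regions we introduce a cutoff $\Lambda$ on transverse loop momenta and a cutoff $\Lambda_\parallel$ on their light-cone components. Both are large compared to $m$ and small compared to $\sqrt s$. In the \emph{central} region all components are below the cutoffs; it contains the Glauber, Glauber-soft and soft regions of Ref.~\cite{LMQ}. In a \emph{collinear} region only plus components, or only minus components, are above the cutoff. The rest is the \emph{hard} region. Powers of the cutoffs cancel between regions and are not displayed.

\subsection*{Expansion of the quark lines}

For fixed helicity, gluons and weak bosons couple to line 1 through a single abelian potential $A^\mu$. The line evolves in the time $\tau=x^+$ with the Hamiltonian~\cite{KS}
\begin{equation}
H=A^-+\frac{\bm\Pi^2-\zeta B}{2P}+\cO(P^{-2}).
\end{equation}
Here $\bm\Pi$ is the kinetic transverse momentum, $B=\partial_1A^2-\partial_2A^1$, and $\zeta/2$ is the spin along the beam axis. The transverse force is $\bE=-\bm\nabla A^--\partial_\tau\bm A$. Since $\bm\Pi$ runs from $0$ to $\bp_3$,
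\begin{equation}
\bm\Pi(\tau)=\frac{\bp_3}{2}+\frac12\int\dd\tau'\sgn(\tau-\tau')\,\bE(\tau').
\end{equation}
We insert this into $-i\int H\,\dd\tau$, subtract the free evolution, and use $\int\dd\tau\,[\sgn(\tau-\tau')\sgn(\tau-\tau'')-1]=-2|\tau'-\tau''|$. The Wilson line $\exp(-i\int A^-\dd\tau)$ is then multiplied by $S=1+iO/P+\cO(P^{-2})$, with
\begin{equation}
O=\frac12\int\dd\tau\,\big[\tau\,\bp_3\cdot\bE+\zeta B\big]
+\frac14\int\dd\tau\,\dd\tau'\,|\tau-\tau'|\,\bE(\tau)\cdot\bE(\tau').
\label{eq:O}
\end{equation}
The same expression holds for line 2, with $\bp_4$ in place of $\bp_3$ and the time $\ttau=x^-$. We mark its quantities with a tilde, and note that $\zeta\tilde\zeta=1-2\eta$.

We label the weak exchange, which consists of two propagators and the Higgs vertex, by $a=0$, and the gluons by $a=1,\dots,n$. Exchange $a$ gives transverse momenta $\bkap_a$ and $\tilde\bkap_a$ to the two lines. For gluons $\bkap_a=-\tilde\bkap_a=\bk_a$. With $\bQ=\sum_a\bk_a$, we have
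\begin{equation}
\bkap_0=\bl_3=\bp_3-\bQ,\qquad \tilde\bkap_0=\bl_4=\bp_4+\bQ,\qquad
\Delta_{1,2}=\bk_{1,2}^2+\mu^2,\qquad \Delta_{3,4}=\bl_{3,4}^2+m^2 .
\end{equation}
By current conservation only the $g^{\mu\nu}$ terms of the propagators contribute. Their dependence on the two times is described by the kernels
\begin{align}
w_0(\tau,\ttau)&=\int\frac{\dd\omega\,\dd\tom}{(2\pi)^2}
\frac{\Delta_3\Delta_4\;e^{i\omega\tau+i\tom\ttau}}
{[\Delta_3-2\omega(p_H^+-\tom)-i0]\,[\Delta_4-2\tom(p_H^--\omega)-i0]},
\label{eq:w0}\\
w_a(\tau,\ttau)&=\int\frac{\dd\omega\,\dd\tom}{(2\pi)^2}
\frac{\Delta_a\;e^{i\omega\tau+i\tom\ttau}}{\Delta_a+2\omega\tom-i0},\qquad a=1,2,
\end{align}
each of which integrates to one. Denoting the integral over all times with weight $\prod_aw_a(\tau_a,\ttau_a)$ by $\langle\cdots\rangle$, we have
\begin{equation}
C_n=\frac1{\cT_0}\int\prod_{a=1}^n\frac{\dd^2\bk_a}{\pi\Delta_a}\;\cT_n,\qquad
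\cT_n=\frac{\langle S\tilde S\rangle}{\Delta_3\Delta_4}.
\label{eq:Cn}
\end{equation}

In the central region we expand $\cT_n$ in $1/P$ and $1/\tilde P$ at fixed $p_H$ and $\bp_{3,4}$. Through $\cO(\lambda)$ we need the pure powers of $1/P$ and of $1/\tilde P$, and the mixed term $-2\langle O\tilde O\rangle/s$ of $\langle S\tilde S\rangle$.

\subsection*{Terms with one eikonal line}

If line 2 is eikonal, all $\ttau_a$ are integrated without weight, and
\begin{equation}
\int\dd\ttau\,w_{1,2}=\delta(\tau),\qquad
\int\dd\ttau\,w_0=u(\tau)\equiv i\Omega\,\theta(-\tau)\,e^{i\Omega\tau},\qquad \Omega=\frac{\Delta_3}{2p_H^+}.
\label{eq:u}
\end{equation}
Line 1 then sees only $A^-$ and can be treated exactly. It emits the weak boson at $\tau<0$, propagates with the light-front energy $\bl_3^2/[2P(1-\delta_3)]$, and absorbs all gluons at $\tau=0$. Integration over $\tau$ gives
\begin{equation}
\cT_n\big|_{\tilde P\to\infty}
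=\frac1{\Delta_3\Delta_4}\,\frac{\Omega}{\Omega+\bl_3^2/[2P(1-\delta_3)]}
=\frac1{[m^2+\bl_3^2/(1-\delta_3)]\,\Delta_4}.
\label{eq:pure}
\end{equation}
This expression and its mirror image contain all the pure powers. They are real, so $\Im C_1$ starts at $\cO(\lambda)$.

\subsection*{Longitudinal integrals}

The mixed term requires averages with sign functions. Without them, differentiation at $\omega=\tom=0$ gives
\begin{equation}
\langle\tau_0\ttau_0\rangle=2\rho,\qquad \rho=\frac{\Delta_3+\Delta_4-m_T^2}{\Delta_3\Delta_4},\qquad
\langle\tau_a\ttau_a\rangle=\frac2{\Delta_a},\qquad \langle\tau_a\rangle=\langle\ttau_a\rangle=0\quad(a=1,2).
\label{eq:mom}
\end{equation}
We write $\tau_{ab}=\tau_a-\tau_b$ and distinguish three cases.

\emph{Weak exchange.} Let $(\tau,\ttau)$ stand for $(\tau_0,\ttau_0)$ or $(\tau_{0a},\ttau_{0a})$, and let $X=1$ or $X=\tau\ttau$. Then
\begin{equation}
\langle X\sgn\tau\rangle=\langle X\sgn\ttau\rangle=\Re\langle X\sgn\tau\sgn\ttau\rangle=-\langle X\rangle .
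\label{eq:ruleA}
\end{equation}
To prove this, we combine the denominators in Eq.~\eqref{eq:w0} with Feynman parameters $x$ and $\bar x=1-x$. The result is
\begin{equation}
2(\omega-\bar xp_H^-)(\tom-xp_H^+)+M_x^2,\qquad M_x^2=(x\bl_3-\bar x\bl_4)^2+m^2-x\bar x\,m_H^2>0,
\end{equation}
where the inequality follows from $m_H<2m$. Hence $Xw_0$ is a real superposition of functions
\begin{equation}
i\,e^{i\beta\tau+i\tilde\beta\ttau}F(2\tau\ttau+i0),\qquad\beta,\tilde\beta>0 .
\label{eq:form}
\end{equation}
The function $F(z)$ is a mass derivative of $K_0(M_x\sqrt z)$, possibly multiplied by $z$. It is real for $z>0$, analytic in the cut plane, and grows at most as a power. For the relative times there is one more denominator, $\Delta_a+2\omega\tom$. Combining it with the others scales $\beta$ and $\tilde\beta$ down and keeps the squared mass positive, so Eq.~\eqref{eq:form} still applies.

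Let $I_{\pm\pm}$ be the integrals of Eq.~\eqref{eq:form} over the four quadrants. In each of them we rotate both times to the positive imaginary axis. The argument of $F$ arrives above the cut in three quadrants, and below it when both times are negative. Therefore
\begin{equation}
I_{++}=-I_{+-}=-I_{-+}=J,\qquad I_{--}=-J^*,\qquad
J=-i\int_0^\infty\!\dd r\,\dd\tilde r\;e^{-\beta r-\tilde\beta\tilde r}F(-2r\tilde r+i0).
\end{equation}
The unweighted sum is $-2\Re J$. With one sign function the sum is $2\Re J$, and with both it is $3J-J^*$. This proves Eq.~\eqref{eq:ruleA}.

\emph{Gluons.} For $(\tau,\ttau)=(\tau_a,\ttau_a)$ or $(\tau_{12},\ttau_{12})$ we have instead
\begin{equation}
\langle X\sgn\tau\rangle=\langle X\sgn\ttau\rangle=0,\qquad \Re\langle X\sgn\tau\sgn\ttau\rangle=\langle X\rangle .
\label{eq:ruleB}
\end{equation}
The first relation holds because the kernels are even under $(\tau,\ttau)\to(-\tau,-\ttau)$. For the second we use that the Fourier transform of $\sgn\tau$ is the principal value of $2i/\omega$. With $r=2|\omega\tom|/\Delta_a$,
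\begin{equation}
\langle\sgn\tau_a\sgn\ttau_a\rangle
=-\frac1{\pi^2}\int\frac{\dd\omega\,\dd\tom}{\omega\tom}\frac{\Delta_a}{\Delta_a+2\omega\tom-i0}
=\frac4{\pi^2}\int_0^\infty\!\frac{\dd r}{1-r^2-i0}\ln\frac{2\Lambda_\parallel^2}{\Delta_ar}
=1+\frac{2i}\pi\ln\frac{2\Lambda_\parallel^2}{\Delta_a}.
\label{eq:sgnsgn}
\end{equation}
The rapidity divergence thus appears only in the imaginary part. The weight $|\tau\ttau|$ has the transform $4/(\omega\tom)^2$. By partial fractions it gives $2/\Delta_a$ times Eq.~\eqref{eq:sgnsgn}, plus a power of the cutoff. The case $(\tau_{12},\ttau_{12})$ follows from partial fractions in the two gluon propagators.

\emph{A gluon timed against the weak exchange on one line.} Here $\ttau_0$ carries no weight, so $\tau_0$ is distributed according to $u$. For $X=1$ or $X=\tau_{a0}\ttau_a$,
\begin{equation}
\langle X\sgn\tau_{a0}\rangle=\langle X\rangle,\qquad \Re\langle X\sgn\tau_{a0}\sgn\ttau_a\rangle=0 .
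\label{eq:ruleC}
\end{equation}
The first relation holds because the integrand is supported at $\tau_a=0$ and $\tau_0<0$. In the second, the integrand of Eq.~\eqref{eq:sgnsgn} acquires the factor $1-\omega/(\Omega+\omega-i0)$. After integration over $\tom$, the additional term is
\begin{equation}
-\frac i\pi\int\dd\omega\,\frac{\sgn\omega}{\Omega+\omega-i0}=-1-\frac{2i}\pi\ln\frac{\Lambda_\parallel}\Omega ,
\end{equation}
which cancels the real part. The choice $X=\tau_{a0}\ttau_a$ again supplies a factor $2/\Delta_a$.

\subsection*{The mixed term}

In terms of the individual exchanges, Eq.~\eqref{eq:O} reads
\begin{equation}
2O=\sum_{a\ge0}\big(\tau_a\,\bp_3\cdot\bE_a+\zeta B_a\big)+\sum_{0\le a<b}|\tau_{ab}|\,\bE_a\cdot\bE_b .
\end{equation}
We call an exchange \emph{shared} if it appears in both $O$ and $\tilde O$. An exchange that is not shared ends on the opposite Wilson line, so that $\bE_a\to\bkap_a$ and $B_a\to0$. For a shared exchange, contraction of the potentials gives
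\begin{equation}
E_a^i\tilde E_a^j\to\kappa_a^i\tilde\kappa_a^j+\delta^{ij}\partial_{\tau_a}\partial_{\ttau_a},\qquad
B_a\tilde B_a\to-\bkap_a\cdot\tilde\bkap_a ,
\end{equation}
with the derivatives acting on $w_a$. Terms with a single $B$ are odd under transverse reflections and are dropped. By Eq.~\eqref{eq:mom}, $\langle\tau_a\ttau_aE_a^i\tilde E_a^j\rangle$ equals
\begin{equation}
T^{ij}=\delta^{ij}+2\rho\,\ell_3^i\ell_4^j\quad(a=0),\qquad\qquad
t_a^{ij}=\delta^{ij}-\frac{2k_a^ik_a^j}{\Delta_a}\quad(a=1,2).
\end{equation}
If two exchanges are shared, their contribution to $4O\tilde O$ is
\begin{equation}
(\bkap_a\cdot\bkap_b)(\tilde\bkap_a\cdot\tilde\bkap_b)\,|\tau_{ab}\ttau_{ab}|
+(\bkap_a\cdot\tilde\bkap_a+\bkap_b\cdot\tilde\bkap_b)\sgn\tau_{ab}\sgn\ttau_{ab}
+8\,\delta(\tau_{ab})\delta(\ttau_{ab}).
\end{equation}
The last term has an imaginary average, since the kernel at the origin is $i$ times a real number, cf.\ Eq.~\eqref{eq:form}.

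If no exchange is shared, at least one of $O$ and $\tilde O$ contains only gluons. By Eq.~\eqref{eq:u} these all act at time zero, and that factor vanishes. For $n\le2$, Eqs.~\eqref{eq:ruleA}, \eqref{eq:ruleB} and~\eqref{eq:ruleC} give the remaining contributions to $4\Re\langle O\tilde O\rangle$. Sorted by what is shared, and with sums over gluons only, they are
\begin{align}
\text{weak exchange:}\quad&
\Big(p_3^ip_4^j-Q^ip_4^j+p_3^iQ^j+\sum_{a\ne b}k_a^ik_b^j\Big)T^{ij}-\zeta\tilde\zeta\,\bl_3\cdot\bl_4,\\
\text{weak exchange and a gluon:}\quad&
\sum_a\big(\bk_aT\bk_a-\bl_3t_a\bl_4\big),\\
\text{one gluon:}\quad&
\sum_a\big(\bp_3t_a\bp_4+\bl_3t_a\bp_4+\bp_3t_a\bl_4+\zeta\tilde\zeta\,\bk_a^2\big),\\
\text{two gluons:}\quad&
-\sum_a(\bQ-\bk_a)\,t_a\,(\bQ-\bk_a).
\end{align}
The terms with $T$ add up to $\bl_3T\bl_4+2\bQ T\bQ$. For $\mu\to0$ we may use $t_a\bk_a=-\bk_a$, and the terms with $t_a$ add up to $\sum_a(2\bp_3t_a\bp_4+\bk_a^2)-2\bQ^2$. Hence
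\begin{equation}
2\Re\langle O\tilde O\rangle=\rho\,\bl_3^2\bl_4^2+\eta\,\bl_3\cdot\bl_4+2\rho\,(\bQ\cdot\bl_3)(\bQ\cdot\bl_4)
+\sum_a\big[\bp_3t_a\bp_4+(1-\eta)\bk_a^2\big].
\label{eq:mixed}
\end{equation}

We combine Eq.~\eqref{eq:pure} and its mirror image into a product. Since $\delta_3\delta_4=m_T^2/s$, this product already contains the $m_T^2$ part of $\rho\,\bl_3^2\bl_4^2$. The central region therefore gives
\begin{align}
\Re\cT_n&=\frac{(1-\delta_3)(1-\delta_4)}{(\bl_3^2+m_3^2)(\bl_4^2+m_4^2)}
-\frac{\cN(\bQ)+\sum_a\big[\bp_3t_a\bp_4+(1-\eta)\bk_a^2\big]}{s\,\Delta_3\Delta_4},\qquad m_i^2=(1-\delta_i)\,m^2,
\label{eq:central}\\
\cN(\bQ)&=\eta\,\bl_3\cdot\bl_4+\bl_3^2\bl_4^2\Big(\frac1{\Delta_3}+\frac1{\Delta_4}\Big)+2\rho\,(\bQ\cdot\bl_3)(\bQ\cdot\bl_4).
\label{eq:N}
\end{align}

\subsection*{Collinear and hard regions}

Suppose that a plus component $\tom$ is of order $P$. Line 1 must then be treated exactly, but line 2 can still be expanded. Its Wilson line and the linear terms of $\tilde O$ are supported at $\tom=0$. Only the quadratic term of $\tilde O$ can take up the large momentum, and it costs a factor $m^2/(\tom\tilde P)\sim\lambda$. This term couples two exchanges with opposite $\tom$. If one of them is the weak exchange, the second denominator in Eq.~\eqref{eq:w0} is of order $Pp_H^-\sim m^2/\sqrt\lambda$, and the contribution is $\cO(\lambda^{3/2})$.

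Thus the collinear region first appears at two loops. The quark emits a gluon, which scatters off line 2 at $\tau=0$ and is then reabsorbed. The weak boson is emitted at $\tau<0$ and turns into the Higgs boson at $\tau=0$, as in Eq.~\eqref{eq:u}. No light-front energy denominator can vanish, because an on-shell massless quark cannot decay into any of the intermediate states. The reflection-even parts of the numerators are real. The phase of the diagram is therefore one factor of $i$ for each instantaneous interaction with line 2. There are two such interactions here and one in the Born amplitude. It follows that this region, and likewise its mirror image, contributes only to $\Im C_2$.

In the hard region, a large momentum that flows through the weak exchange passes through two propagators and gives $\cO(\lambda^2)$. What remains is the configuration in which the two gluons have large and opposite momenta. They form a local four-quark vertex, and the weak exchange can be taken in the eikonal approximation. It supplies the factor
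\begin{equation}
\cI=\int\frac{\dd^2\bQ}\pi R(\bQ)=\frac{4D_3D_4}{|\bp_H|\sqrt{\bp_H^2+4m^2}}\operatorname{arsinh}\frac{|\bp_H|}{2m},
\qquad R(\bQ)=\frac{D_3D_4}{\Delta_3\Delta_4},\qquad D_i=\bp_i^2+m^2 .
\label{eq:I}
\end{equation}
For $\Re C_2$ we need the absorptive part of the forward two-gluon amplitude, which is given by the optical theorem. The elastic tree amplitude at squared momentum transfer $-q^2$ is proportional to $(1-q^2/s)^{1-\eta}/q^2$, and $\bk^2=q^2(1-q^2/s)$. The cutoff therefore lies at $q_\Lambda^2=\Lambda^2(1+\Lambda^2/s+\dots)$, and
\begin{equation}
\Re C_2^{\rm hard}=\cI\int_{q_\Lambda^2}^s\frac{\dd q^2}{q^4}\Big(1-\frac{q^2}s\Big)^{2(1-\eta)}
=\frac{\cI}{\Lambda^2}-\frac{\cI}s\Big[1+\eta+2(1-\eta)\ln\frac s{\Lambda^2}\Big].
\label{eq:hard}
\end{equation}
We have kept the term $\cI/\Lambda^2$ to show the normalization: it is the part of the eikonal integral above the cutoff.

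\subsection*{Double-real and real-virtual contributions}

An eikonal line does not emit a real gluon $k$, because its current is proportional to $\delta(k^\mp)$. By Eq.~\eqref{eq:O}, for $|\bk|\sim m$ the emission from line 1 is suppressed by $m^2/(Pk^-)$, and that from line 2 by $m^2/(\tilde Pk^+)$. The product is $\cO(\lambda)$ at every gluon rapidity. For softer gluons it becomes the product of the two scattering angles, which is the suppression identified in Ref.~\cite{ABM}. In a non-factorizable interference each real gluon is attached once to each line. The double-real contribution thus carries two such factors and is beyond our accuracy.

The real-virtual contribution carries one factor and could be $\cO(\lambda)$. It consists of $2\Re[A_0^1A_1^{2*}]$ and its mirror image, where $A_L^j$ is the $L$-loop amplitude with emission from line $j$. We need only the leading term of $A_1^2$, and there are two cases.

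If the gluon is central or collinear to line 2, line 1 is eikonal. The exchanged gluon and the conversion of the weak boson then act on line 2 at $\ttau=0$. If the gluon is collinear to line 1, it leaves line 2 through the quadratic term of $\tilde O$. As in the collinear region above, its partner in that term must be the virtual gluon, and both interactions with line 2 occur at $\tau=0$.

In either case there are two instantaneous interactions and no vanishing energy denominators. The loop amplitude therefore has a factor of $i$ relative to the tree amplitude. After the sum over gluon polarizations, the reflection-even part of $A_0^1A_1^{2*}$ is imaginary and drops out. Real radiation thus contributes at most at $\cO(\lambda^{3/2})$, and Eq.~\eqref{eq:sigma} is the full non-factorizable correction through $\cO(\lambda)$.

\subsection*{Cancellation of the regulators and finite result}

We now insert Eqs.~\eqref{eq:central} and~\eqref{eq:hard} into Eqs.~\eqref{eq:Cn} and~\eqref{eq:sigma}. The first term of Eq.~\eqref{eq:central} gives the eikonal function of Ref.~\cite{LMP} with unequal masses. We denote it by $\chi_{\rm nf}(m_3^2,m_4^2)$ and give it in Eq.~\eqref{eq:chi}. Every other term changes $C_{\rm nf}$ by $2\bar L\,\delta C_1-\delta C_2$, where
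\begin{equation}
\bar L=\int\frac{\dd^2\bQ}\pi\frac{R(\bQ)}{\bQ^2+\mu^2}\equiv\ln\frac{Q_0^2}{\mu^2}
\end{equation}
is the eikonal value of $C_1$. This equation defines a scale $Q_0$ that is finite for $\mu\to0$.

The terms $(1-\eta)\bk_a^2$ give $\delta C_1=-(1-\eta)\cI/s$ and $\delta C_2=-2(1-\eta)(\cI/s)\ln(\Lambda^2/\mu^2)$. When we add Eq.~\eqref{eq:hard}, $\Lambda$ cancels in $\delta C_2$ and $\mu$ cancels in $2\bar L\,\delta C_1-\delta C_2$.

Next, we split $t_a^{ij}=\delta^{ij}\mu^2/\Delta_a+\bar t_a^{\,ij}$, where $\bar t_a$ is traceless. Since $\mu^2/(\pi\Delta_a^2)\to\delta^{(2)}(\bk_a)$, the trace part gives $\delta C_n=-nC_{n-1}\,\bp_3\cdot\bp_4/s$. This is an overall phase of the amplitude and cancels in $C_{\rm nf}$.

The remaining terms contain $\bar t_a$ or, after division by $\cT_0$, the difference $\cN(\bQ)-\cN(0)$. At two loops we integrate over $\bk_1$ at fixed $\bQ$ with one Feynman parameter,
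\begin{equation}
\int\frac{\dd^2\bk_1}{\pi\Delta_1\Delta_2}=\frac2{\bQ^2}\ln\frac{\bQ^2}{\mu^2},\qquad
\int\frac{\dd^2\bk_1\;\bar t_1^{\,ij}}{\pi\Delta_1\Delta_2}
=t_Q^{ij}\int_0^1\frac{\dd x\;x^2\bar x\,\bQ^2}{(x\bar x\bQ^2+\mu^2)^2}
=\frac{t_Q^{ij}}{\bQ^2}\Big(\ln\frac{\bQ^2}{\mu^2}-1\Big),
\label{eq:conv}
\end{equation}
where $t_Q^{ij}=\delta^{ij}-2Q^iQ^j/\bQ^2$. The gluon mass cancels against $\bar L$ in both terms. We arrive at
\begin{equation}
\boxed{\;C_{\rm nf}=\chi_{\rm nf}\big((1-\delta_3)m^2,(1-\delta_4)m^2\big)+\frac\Xi s+\cO(\lambda^{3/2})\;}
\label{eq:main}
\end{equation}
with
\begin{equation}
\begin{split}
\Xi={}&\cI\,\Big[1+\eta+2(1-\eta)\ln\frac s{Q_0^2}\Big]\\
&+2\int\frac{\dd^2\bQ}{\pi\bQ^2}\,R(\bQ)
\bigg\{\big[\cN(\bQ)-\cN(0)\big]\ln\frac{\bQ^2}{Q_0^2}
+\bp_3t_Q\bp_4\Big(\ln\frac{\bQ^2}{Q_0^2}-1\Big)\bigg\}.
\end{split}
\label{eq:Xi}
\end{equation}
The functions $\cN$, $R$ and $\cI$ are defined in Eqs.~\eqref{eq:N} and~\eqref{eq:I}. At large $|\bQ|$ the integrand falls as $\ln\bQ^2/|\bQ|^4$. At the origin the integral converges if the angular integration is done first, because $t_Q$ averages to zero.

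\section{Checks of the calculation}
\label{sec:checks}

For $n=0$, Eq.~\eqref{eq:central} is the expansion of the Born amplitude. At order $\sqrt\lambda$ it multiplies the eikonal integrand by $1-\sum_{i=3,4}\delta_i\,(m^2/D_i-m^2/\Delta_i)$, in agreement with Eq.~(3.38) of Ref.~\cite{LMQ}. The cancellation of $\mu$ and $\Lambda$ tests the logarithmic terms at order $\lambda$. We now give two checks that also test the finite terms.

First, $\Re C_1$ is the absorptive part of the one-loop amplitude, so it can be computed from cuts without Eqs.~\eqref{eq:ruleA}--\eqref{eq:ruleC}. The cuts in $s_{12}$ and $s_{34}$ pass through two quarks, and those in $s_{3H}$ and $s_{4H}$ through a quark and a weak boson. We define
\begin{equation}
r_i=\bk\cdot\bl_i,\qquad b=\rho\,\bl_3^2\bl_4^2+\eta\,\bl_3\cdot\bl_4+(1-\eta)\bk^2,\qquad c=r_4-r_3-2\bk^2 .
\end{equation}
Expanding the products of tree amplitudes, we find the following $1/(P\tilde P)$ terms of $\Re\cT_1$, in units of $-1/(2s\Delta_3\Delta_4)$:
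\begin{equation}
\begin{aligned}
s_{12}:&\quad b+c+2\rho\,(r_3\bl_4^2-r_4\bl_3^2-2r_3r_4),\qquad&
s_{34}:&\quad b+c+2\,\bp_3t_1\bp_4,\\
s_{3H}:&\quad-c+2\rho\,r_4(\bl_3^2+2r_3),&
s_{4H}:&\quad-c-2\rho\,r_3(\bl_4^2-2r_4).
\end{aligned}
\end{equation}
Their sum is $2(b+2\rho\,r_3r_4+\bp_3t_1\bp_4)$, which reproduces Eq.~\eqref{eq:mixed} at the level of the integrand.

Second, we test the two-loop result for $\bp_3=-\bp_4=\bp$ and $m\ll|\bp|\ll\sqrt s$. The weak exchange is then soft and factorizes from elastic quark scattering at $q^2=\bp^2(1+\bp^2/s)$. Hence $\Re C_2/\Re C_1$ must equal $\Re E$, where $1-i\alpha E/2$ is the one-loop correction factor of the elastic amplitude.

We compute $\Re E$ from two-body unitarity. Let $\xi$ be the stereographic coordinate of the intermediate direction, with the initial direction at $\xi=0$ and the final one at $\xi=a$, where $a^2=q^2/(s-q^2)$. The helicity factor is $f^{2(1-\eta)}$ with $f=(1+a\xi)/(1+|\xi|^2)$. The scalar integral gives $2\ln(q^2/\mu^2)$, and the additional term for $\eta=0$ is
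\begin{equation}
a^2\int\frac{\dd^2\xi}\pi\frac{f^2-1}{|\xi|^2|\xi-a|^2}
=a^2\int_{a^2}^\infty\dd r\,\bigg[\frac{1-a^2/r}{(1+r)^2}-\frac2{r(1+r)}\bigg]
\simeq\frac{q^2}s\Big(1-2\ln\frac s{q^2}\Big).
\end{equation}
Therefore
\begin{equation}
\Re E=2\ln\frac{\bp^2}{\mu^2}+\frac{\bp^2}s\Big[3-\eta-2(1-\eta)\ln\frac s{\bp^2}\Big].
\label{eq:E}
\end{equation}
In our formulas the $\bQ$ integral is dominated by $\bQ\simeq\bp$, and $\cN$ cancels in the ratio. With $L=\ln(\bp^2/\mu^2)$, Eqs.~\eqref{eq:central}, \eqref{eq:hard} and~\eqref{eq:conv} give
\begin{equation}
\frac{\Re C_2}{\Re C_1}=
\frac{2L-(\bp^2/s)\big[2(L-2)+1+\eta+2(1-\eta)\ln(s/\mu^2)\big]}{1-(2-\eta)\,\bp^2/s}.
\end{equation}
This agrees with Eq.~\eqref{eq:E} through $\cO(\bp^2/s)$ for both helicity configurations, including the constant.

\section{Results}
\label{sec:res}

The first term in Eq.~\eqref{eq:main} contains the eikonal and next-to-eikonal results. It also sums the pure powers $\delta_3^n$ and $\delta_4^n$ to all orders; these are the corrections that grow fastest with the Higgs boson rapidity. The function $\Xi$ does not depend on that rapidity.

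The function $\Xi$ is the first term in the expansion that depends on the helicities. Its energy dependence is
\begin{equation}
\frac{\partial\,\Xi}{\partial\ln s}=2(1-\eta)\,\cI ,
\end{equation}
with $\cI>0$. In $WW$ fusion the quarks are left-handed and the antiquarks are right-handed. The logarithm is thus present in quark--antiquark collisions and absent in the other channels. In $ZZ$ fusion both values of $\eta$ occur, weighted by their Born cross sections.

For general kinematics the appendix expresses Eq.~\eqref{eq:main} through one-dimensional integrals. For $\bp_H=0$ no integration is left. With $z=\bp_3^2/m^2$ and $D=1+z$, we obtain
\begin{equation}
\begin{split}
\frac\Xi{m^2}={}&2(1-\eta)D^2\ln\frac s{m^2}+2z^3-3z^2-4z-1-2D\ln D\\
&+\eta\,D\,(5z-3+2D\ln D)+\frac{m_H^2}{3m^2}\,\big(2-z^2-z^3-D^2\ln D\big).
\end{split}
\label{eq:b2b}
\end{equation}
For $y_H=0$, the first term of Eq.~\eqref{eq:main} is the eikonal expression~\cite{LMP}
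\begin{equation}
\chi_{\rm nf}=(1-z)^2+2D\ln D-\frac{\pi^2}3-2\,\mathrm{Li}_2(-z)
\label{eq:chi0}
\end{equation}
evaluated at $z/(1-\delta_3)$ in place of $z$.

To illustrate the size of the new terms, we insert $m=80.4$~GeV, $m_H=125$~GeV, $\sqrt s=1$~TeV and $y_H=0$ into Eqs.~\eqref{eq:b2b} and~\eqref{eq:chi0}. The values of $C_{\rm nf}$ are
\begin{center}
\begin{tabular}{c|cccc}
\hline
 &\ eikonal\ &\ next-to-eikonal\ &\ Eq.~\eqref{eq:main}, $\eta=1$\ &\ Eq.~\eqref{eq:main}, $\eta=0$\\
\hline
$|\bp_3|=0$ & $-2.29$ & $-2.29$ & $-2.31$ & $-2.22$\\
$|\bp_3|=m$ & $1.13$ & $1.72$ & $1.83$ & $2.03$\\
\hline
\end{tabular}
\end{center}
At $|\bp_3|=m$, a typical transverse momentum for a tagging jet, the next-to-eikonal value changes by about $6\%$ for equal helicities and by about $18\%$ for opposite ones. These numbers refer to single phase-space points. We have not folded Eq.~\eqref{eq:main} with parton distributions, so we do not quote a fiducial cross section.

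\section{Conclusions}
\label{sec:concl}

We have derived the NNLO non-factorizable correction to Higgs boson production in WBF through relative order $p_\perp^2/s$, for arbitrary ratios of the transverse momenta to the weak boson mass. For parity-even observables the correction is purely virtual at this order. This extends the dominance of the virtual contribution, observed numerically in Ref.~\cite{ABM}, to a statement about the first three orders of the forward expansion. The pure powers of the energy fractions $\delta_{3,4}$ are absorbed into the weak boson masses. The remaining term depends on the helicities and contains a single logarithm of the energy.

The result applies in the forward region selected by the WBF cuts. Outside this region the exact two-loop amplitude is still needed. When that amplitude becomes available, Eqs.~\eqref{eq:main} and~\eqref{eq:Xi} will provide a test of each helicity configuration at second subleading power.

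\appendix*
\section{Transverse integrals}

We write a function of $\bQ$ as $f(\bQ)=\int\dd^2\bm b\;e^{-i\bQ\cdot\bm b}\hat f(\bm b)$. For $\mu\to0$ each eikonal gluon then multiplies $\hat f$ by $L(\bm b)=-\ln(\mu^2\bm b^2e^{2\gamma_E}/4)$. A Feynman parameter combines the two weak boson propagators into powers of
\begin{equation}
\mathcal D=(\bQ-\bv)^2+M^2,\qquad \bv=x\bp_3-\bar x\bp_4,\qquad M^2=xm_3^2+\bar xm_4^2+x\bar x\,\bp_H^2 .
\end{equation}
We define $D=\bv^2+M^2$ and $\partial=-\partial/\partial M^2$ at fixed $\bv$. The transform of $1/\mathcal D$ is $e^{i\bv\cdot\bm b}K_0(M|\bm b|)/(2\pi)$. Its logarithmic moments follow from the Weber--Schafheitlin integral
\begin{equation}
\int_0^\infty\dd b\;b\,(b/2)^{2\nu}J_0(|\bv|b)K_0(Mb)
=\frac{\Gamma(1+\nu)^2}D\Big(\frac{M^2}{D^2}\Big)^\nu{}_2F_1\Big(-\nu,-\nu;1;-\frac{\bv^2}{M^2}\Big).
\end{equation}
Expanding to second order in $\nu$, we find
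\begin{equation}
\chi_{\rm nf}(m_3^2,m_4^2)=f_1^2-f_2,\qquad
f_n=(\bp_3^2+m_3^2)(\bp_4^2+m_4^2)\int_0^1\dd x\;\partial\,\frac{g_n}D ,
\label{eq:chi}
\end{equation}
where
\begin{equation}
g_1=\ln\frac{D^2}{M^2m^2},\qquad g_2=g_1^2+V,\qquad V=\frac{\pi^2}3+2\,\mathrm{Li}_2\Big(-\frac{\bv^2}{M^2}\Big).
\end{equation}
For equal masses this is the result of Ref.~\cite{LMP}.

In $\Xi$ we may set $m_3=m_4=m$, and then $Q_0^2=m^2e^{f_1}$. We introduce the linear functional
\begin{equation}
\cU[f]=\int\dd^2\bm b\;\hat f(\bm b)\,\big[(L(\bm b)-\bar L)^2+\chi_{\rm nf}\big],\qquad
U\equiv\cU\Big[\frac1{\mathcal D}\Big]=\frac1D\Big[\ln^2\frac{D^2}{M^2Q_0^2}+V+\chi_{\rm nf}\Big].
\end{equation}
It satisfies $\cU[R]=0$. For $f(0)=0$ it equals $2\int\dd^2\bQ\,f\ln(\bQ^2/Q_0^2)/(\pi\bQ^2)$, which is the form that appears in Eq.~\eqref{eq:Xi}.

A gluon with the numerator $\bar t^{\,ij}$ multiplies $\hat f$ by $2b^ib^j/\bm b^2-\delta^{ij}$. The tensor term is therefore obtained from the expansion to first order in $\nu$ of
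\begin{equation}
\partial\int_0^\infty\dd b\;b\,(b/2)^{2\nu}J_2(|\bv|b)K_0(Mb)
=\frac{\bv^2\,\Gamma(2+\nu)\Gamma(3+\nu)}{2M^2D^2}\Big(\frac{M^2}{D^2}\Big)^\nu{}_2F_1\Big(-\nu,1-\nu;3;-\frac{\bv^2}{M^2}\Big).
\end{equation}
With $Z=2x\bar x\,\bp_3^2\bp_4^2-(\bp_3\cdot\bp_4)(x^2\bp_3^2+\bar x^2\bp_4^2)$, the second line of Eq.~\eqref{eq:Xi} becomes
\begin{equation}
D_3D_4\,\cU\Big[\frac\cN{\Delta_3\Delta_4}\Big]
+2D_3D_4\int_0^1\frac{\dd x\;Z}{M^2D^2}
\Big[\ln\frac{D^2}{M^2Q_0^2}-1+\frac{M^2}{\bv^2}-\frac{D^2}{|\bv|^4}\ln\frac D{M^2}\Big].
\label{eq:oneD}
\end{equation}

To evaluate the first term, we define $n_i=\bp_i\cdot\bl_i+m^2$ and substitute
\begin{equation}
\bl_i^2=\Delta_i-m^2,\qquad 2\bl_3\cdot\bl_4=\bp_H^2+2m^2-\Delta_3-\Delta_4,\qquad
(\bQ\cdot\bl_3)(\bQ\cdot\bl_4)=-(n_3-\Delta_3)(n_4-\Delta_4).
\end{equation}
Powers of $\bQ-\bv$ in the numerator are generated by derivatives with respect to $\bv$. Every resulting term is then of the form
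\begin{equation}
\cU\bigg[\frac{\{1,\;n_k,\;n_3n_4\}}{\Delta_3^i\Delta_4^j}\bigg]
=\int_0^1\dd x\,\frac{x^{i-1}\bar x^{j-1}}{\Gamma(i)\Gamma(j)}
\Big\{\partial^{\,i+j-1},\;\;\hat n_k\,\partial^{\,i+j-2},\;\;
\big(\hat n_3\hat n_4-\tfrac12\bp_3\cdot\bp_4\,\partial\big)\partial^{\,i+j-3}\Big\}U,
\end{equation}
where
\begin{equation}
\hat n_3=(m^2-\bar x\,\bp_3\cdot\bp_H)\,\partial-\tfrac12\bp_3\cdot\bm\nabla_v,\qquad
\hat n_4=(m^2-x\,\bp_4\cdot\bp_H)\,\partial+\tfrac12\bp_4\cdot\bm\nabla_v .
\end{equation}
The derivatives are taken at fixed $Q_0$ and $\chi_{\rm nf}$, and no negative powers of $\partial$ occur. For $j=0$ the factor $\bar x^{j-1}/\Gamma(j)$ stands for $\delta(\bar x)$, and similarly for $i=0$.

For $\bp_H=0$ we have $\bl_3=-\bl_4=\bl$ and $\Delta_3=\Delta_4=\Delta$. In units where $m=1$ we find $\cI=D^2$, $\ln Q_0^2=2\ln D+z-1$, $\cU[\Delta^{-2}]=0$ and
\begin{equation}
\begin{aligned}
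\cU\Big[\frac1\Delta\Big]&=\frac{2(1-z)^2}D+2\ln D,\qquad&
\cU\Big[\frac{(\bQ\cdot\bl)^2}{\Delta^3}\Big]&=\frac{3-z}{2D}+\frac{1-z-\ln D}2,\\
\cU\Big[\frac1{\Delta^3}\Big]&=-\frac{z^2}{D^2}-\frac{\ln D}D,&
\cU\Big[\frac{(\bQ\cdot\bl)^2}{\Delta^4}\Big]&=\frac{1-z}{6D^2}+\frac{1-z-\ln D}6 .
\end{aligned}
\end{equation}
The second term of Eq.~\eqref{eq:oneD} equals $2z(1-z^2)-2D^2\ln D$. Inserting these values into Eq.~\eqref{eq:Xi} gives Eq.~\eqref{eq:b2b}.

\end{document}
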